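\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Quantum optics meets extremal black holes:\\
Acceleration radiation at arbitrary surface gravity
and a two-horizon area-entropy-flux relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atoms falling into a nonextremal black hole emit horizon brightened
acceleration radiation (HBAR) at the Hawking temperature, with an entropy flux
equal to one quarter of an area flux. We extend this result to the entire
Kerr-Newman family, including extremal black holes. The emission and absorption
probabilities are derived for exact outgoing scalar modes and general timelike
infall, with a large-gap error bound that is uniform in the surface gravity.
Each Planck factor is multiplied by the squared modulus of a Coulomb wave
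function. For modes of real conformal weight, we show that:
(i) the entropy flux is governed by a weighted mean of the outer and inner
horizon areas, with an inner weight that rises monotonically from $0$ to $1/2$
as the product of atomic gap and surface gravity decreases;
(ii) at extremality, modes at the superradiant bound reach the Frolov-Thorne
temperature, and the area relation holds with coefficient $1/4$ although the
Hawking temperature vanishes;
(iii) a band of superradiant modes acquires a steady state.
Modes of complex weight display log-periodic oscillations, also found in closed
form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Black hole thermodynamics assigns to an event horizon of area $A$ and surface
gravity $\kappa$ an entropy $A/4$ and a temperature
$T_H=\kappa/2\pi$~\cite{Bekenstein,Hawking}. Extremal black holes are the
singular case of this assignment, since their area is finite while $1/T_H$
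diverges. When they rotate, a different temperature survives. This is the
Frolov-Thorne temperature of the modes at the superradiant
bound~\cite{FT}, which underlies the Kerr/CFT
correspondence~\cite{GHSS,HMNS}.

Quantum optics offers an operational probe of these concepts. Atoms of
transition frequency $\nu$ that fall through a Boulware-like vacuum emit
horizon brightened acceleration radiation (HBAR)~\cite{Scully}, whose spectrum
is controlled by near-horizon conformal quantum mechanics
(CQM)~\cite{CCO,AziziKerr,AziziI}. For nonextremal rotating black holes, Azizi
{\it et al.}~\cite{AziziII} obtained the detailed-balance and
area-entropy-flux relations
\begin{equation}
\frac{R_{{\rm e},\bs}}{R_{{\rm a},\bs}}=e^{-2\pi\tilde\omega/\kappa}\;,
\qquad
\dot S_{\mathcal P}=\frac14\,\bigl|\dot A_{\mathcal P}\bigr|\;.
\label{eq:known}
\end{equation}
Here $R_{{\rm e},\bs}$ and $R_{{\rm a},\bs}$ are the emission and absorption
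rates of a mode of corotating frequency $\tilde\omega$, and
$\dot A_{\mathcal P}$ is the rate of change of the horizon area attributed to
the photons. The derivation uses the near-horizon modes at fixed $\kappa>0$,
with $\nu\gg\tilde\omega$.

This framework has been reviewed in Ref.~\cite{review} and extended to charged
holes~\cite{Sen}, information bounds~\cite{Maleki}, and finite
cavities~\cite{Lobos}. Two recent papers are closest to our problem. Uktamov
{\it et al.}~\cite{Uktamov} found the first inverse-gap correction to
Eq.~(\ref{eq:known}) for rotating metrics. They noted that the region of
validity shrinks near extremality and left the uniform limit open. Pantig
{\it et al.}~\cite{Pantig} obtained a Bessel-function amplitude at a static
degenerate horizon, using idealized modes without radial scattering. Bessel
spectra are also known in moving-mirror models of extremal
collapse~\cite{Liberati,Rothman,GFL}, and the response of detectors in an
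extremal throat was studied in Ref.~\cite{Conroy}. To our knowledge, no
previous treatment connects the extremal and nonextremal HBAR problems for the
true field modes, or provides an area relation at $\kappa=0$.

In this paper we do both. We prove that, for large gap and uniformly as
$\kappa\to0$, the first relation in Eq.~(\ref{eq:known}) is replaced by
\begin{equation}
\frac{R_{{\rm e},\bs}}{R_{{\rm a},\bs}}\simeq e^{-2\pi\tilde\omega/\kappa}\,
\frac{\M_L(\eta,\gamma)}{\M_L(-\eta,\gamma)}\;,
\label{eq:preview}
\end{equation}
where $\M_L$ is the squared modulus of the outgoing Coulomb wave function,
$\eta=\tilde\omega/\kappa-2M\omega$, and $\gamma$ is proportional to
$\nu\kappa$. Equation~(\ref{eq:known}) is the limit $\gamma\to\infty$. At finite
$\gamma$ the entropy flux involves the inner horizon as well, and this leads to
an area relation that remains meaningful at extremality. The precise conditions
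and errors are given in Eqs.~(\ref{eq:amplitudes}), (\ref{eq:balance}), and
(\ref{eq:arealaw}).

The paper is arranged as follows. Section~\ref{sec:setup} defines the model and
the range of parameters. Section~\ref{sec:nh} gives a near-horizon reduction
that retains both horizons. Section~\ref{sec:HBAR} derives the transition
probabilities and their ratio, and Sec.~\ref{sec:thermo} develops the
thermodynamics. After the conclusions in Sec.~\ref{sec:conclusions}, three
appendices supply the estimates for the radial functions (\ref{app:radial}),
the transition integrals (\ref{app:integrals}), and the Coulomb modulus
(\ref{app:coulomb}).

\section{Basic concepts: Geometry, atom-field interaction, and master equation}
\label{sec:setup}

\subsection{Kerr-Newman geometry and infalling atoms}

We set $G=c=\hbar=k_B=1$. A black hole of mass $M$, angular momentum $J=Ma$,
and charge $Q$ has horizons at the roots $r_\pm$ of
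\begin{equation}
\Delta=r^2-2Mr+a^2+Q^2=x(x+\delta)\;,\qquad x=r-r_+\;,\quad
\delta=r_+-r_-\ge0\;.
\end{equation}
The horizon areas, surface gravity, and angular velocity are
\begin{equation}
A_\pm=4\pi(r_\pm^2+a^2)\;,\qquad \kappa=\frac{\delta}{2(r_+^2+a^2)}\;,\qquad
\Omega_H=\frac{a}{r_+^2+a^2}\;.
\end{equation}
We use ingoing coordinates $(v,r,\theta,\varphi)$, related to Boyer-Lindquist
coordinates by $dv=dt+(r^2+a^2)\,dr/\Delta$ and
$d\varphi=d\phi+a\,dr/\Delta$. In this chart the metric is smooth across the
future horizon, also when $\delta=0$.

An atom follows a smooth timelike worldline that crosses the horizon at proper
time $\tau=0$ and polar angle $\theta_+$. Near the crossing,
$\tau=-kx+O(x^2)$. For a geodesic of corotating specific energy $\tilde e$, one
has $k=(r_+^2+a^2\cos^2\theta_+)/[(r_+^2+a^2)\tilde e]$~\cite{AziziII}, but
accelerated worldlines are equally allowed. We define
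\begin{equation}
p=k\nu\;,\qquad \gamma=\frac{p\,\delta}{2}=k\,(r_+^2+a^2)\,\nu\kappa\;.
\end{equation}
Thus $1/p$ is the radial distance covered while the atomic phase advances by
one radian, and $\gamma$ compares it with the separation of the horizons.

\subsection{Field modes and transition probabilities}

A neutral scalar field of mass $m_\Phi$ has modes
$\phi_{\bs}=\mathcal C_{\bs}\,R(r)S(\theta)e^{im\phi-i\omega t}$, with
$\bs=\{\omega,l,m\}$, a normalization constant $\mathcal C_{\bs}$, and a
normalized spheroidal function $S$ of eigenvalue $\Lambda$. The radial equation
is
\begin{equation}
(\Delta R')'+\left[\frac{[(r^2+a^2)\omega-am]^2}{\Delta}
-\Lambda-a^2\omega^2+2am\omega-m_\Phi^2r^2\right]R=0\;.
\label{eq:radial}
\end{equation}
We choose the {\it out} modes of the future Boulware
basis~\cite{OW,AziziII}, which describe the quanta that reach infinity. They
are exactly outgoing at the horizon, so no ingoing component has to be
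discarded. Their norm is positive for $\omega>m_\Phi$ and either sign of
$\tilde\omega=\omega-m\Omega_H$.

A ground-state atom coupled to the field with strength $g$ is excited by
absorbing or emitting a photon. To lowest order, the probabilities are
\begin{equation}
P_{{\rm a},\bs}=g^2|I_+|^2\;,\quad P_{{\rm e},\bs}=g^2|I_-|^2\;,\qquad
I_\pm=\int_{-\infty}^0d\tau\,\chi(\tau)\,\phi_{\bs}(\tau)\,e^{\pm i\nu\tau}\;.
\label{eq:I}
\end{equation}
The mode is evaluated on the exterior part of the worldline, and $\chi$ is a
smooth real switching function with $\chi(0)=1$.

\subsection{Master equation}

For atoms injected at random times with rate $\mathfrak r$, the rates are
$R_{{\rm e},\bs}=\mathfrak r P_{{\rm e},\bs}$ and
$R_{{\rm a},\bs}=\mathfrak r P_{{\rm a},\bs}$. We adopt, for a finite set of
modes, the diagonal master equation of Refs.~\cite{AziziI,AziziII}. If
$\rho(n)$ is the probability of the occupation numbers $n=\{n_{\bs}\}$, and
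$1_{\bs}$ denotes one additional photon in mode $\bs$, it reads
\begin{equation}
\dot\rho(n)=\sum_{\bs}\bigl[\mathcal J_{\bs}(n-1_{\bs})-\mathcal J_{\bs}(n)\bigr]\;,
\quad
\mathcal J_{\bs}(n)=(n_{\bs}+1)\bigl[R_{{\rm e},\bs}\,\rho(n)
-R_{{\rm a},\bs}\,\rho(n+1_{\bs})\bigr]\;.
\label{eq:master}
\end{equation}
The central quantity is the Boltzmann exponent
\begin{equation}
\B_{\bs}=\ln\bigl(R_{{\rm a},\bs}/R_{{\rm e},\bs}\bigr)\;.
\end{equation}
A mode has a steady state exactly when $\B_{\bs}>0$. That state is proportional
to $e^{-\B_{\bs}n_{\bs}}$, with mean occupation $(e^{\B_{\bs}}-1)^{-1}$.

\subsection{Range of parameters}
\label{sec:range}

All estimates are written in units $M=1$. We put
\begin{equation}
\hat\omega=(r_+^2+a^2)\,\tilde\omega\;,\qquad \epsilon=\delta+|\hat\omega|\;,
\end{equation}
and fix a constant $D\ge1$, which may be as large as desired. The black hole is
arbitrary. The modes and atoms obey two conditions.

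First, $m_\Phi<\omega\le D$, $l\le D$, and
\begin{equation}
|\hat\omega|\le D\,(\delta+1/p)\;.
\label{eq:window}
\end{equation}
For a fixed nonextremal black hole, this window contains any bounded range of
frequencies once $D$ is large. Near extremality, it contains the thermal range
$|\tilde\omega|\lesssim\kappa$ and the range $|\tilde\omega|\lesssim1/\nu$ that
replaces it. We omit the single point $\epsilon=0$, where outgoing and ingoing
waves are not distinguished.

Second, $1/D\le k\le D$, the switching function vanishes for $\tau\le-D$, and
$x(\tau)\ge|\tau|/D^2$ for $-D\le\tau\le0$. On this interval, each derivative
of $\chi$ and of the atom's position in the ingoing chart is bounded. Here
$(\theta,\varphi)$ is regarded as a point on the sphere.

The positive constants $C$ and $c$, and those implied by $O(\cdot)$ in error
terms, depend only on $D$ and on these derivative bounds. {\it They do not
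depend on $\kappa$, $\tilde\omega$, or $\nu$.} We take $p\ge C$ throughout.

\section{Near-horizon physics with two horizons: Radial equation and outgoing
modes}
\label{sec:nh}

The usual CQM reduction replaces $\Delta$ by $\delta\,x$. Since the atom
responds to the region $x\sim1/p$, this step requires $\gamma\gg1$. We
therefore keep $\Delta$ intact and use the identity
\begin{equation}
(r^2+a^2)\omega-am=\omega\Delta+N(x)\;,\qquad N(x)=\hat\omega+\mu x\;,\qquad
\mu=2M\omega\;.
\end{equation}
It turns Eq.~(\ref{eq:radial}), without approximation, into
\begin{equation}
(\Delta R')'+\left[\frac{N^2}{\Delta}-V+W(x)\right]R=0\;,
\label{eq:exact}
\end{equation}
where
\begin{equation}
V=\Lambda+a^2\omega^2-2am\omega+m_\Phi^2r_+^2-2\omega\hat\omega\;,\qquad
W=2\omega\mu x+\omega^2\Delta-m_\Phi^2(r^2-r_+^2)\;.
\end{equation}
The essential property is that $W=O(x)$ uniformly in $\delta$. Setting $W=0$
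gives our comparison equation. It is the hypergeometric equation familiar from
near-extremal scattering~\cite{TP,BHSS} and hidden conformal
symmetry~\cite{CL,CMS}.

For $x\gg\epsilon$, the comparison equation is scale invariant, with solutions
$x^L$ and $x^{-L-1}$, where
\begin{equation}
L(L+1)=V-\mu^2\;,\qquad {\rm Re}\,L\ge-\tfrac12\;.
\end{equation}
The conformal weight $L+1$ is either real, or complex with
$L=-\frac12+i\varpi$ and $\varpi>0$. For $\delta>0$, the two horizons define the
exponents
\begin{equation}
\sigma_\pm=\frac{2}{\delta}\bigl[(r_\pm^2+a^2)\omega-am\bigr]\;,\qquad
\sigma\equiv\sigma_+=\frac{\tilde\omega}{\kappa}\;,
\end{equation}
which satisfy
\begin{equation}
\mu=\tfrac12(\sigma_+-\sigma_-)\;,\qquad
\eta\equiv\tfrac12(\sigma_++\sigma_-)=\sigma-\mu\;.
\label{eq:eta}
\end{equation}

Let $\Theta'=N/\Delta$, with $\Theta$ real. The outgoing solution is
$R=e^{i\Theta}u$, with $u\to1$ as $x\to0$. In ingoing coordinates, and up to a
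constant phase, the mode is
\begin{equation}
\phi_{\bs}=\mathcal C_{\bs}\,e^{-i\omega v+im\varphi+i\omega x}\,S(\theta)\,\psi(x)\;,
\qquad \psi=e^{2i\Theta}u\;.
\label{eq:mode}
\end{equation}
Every factor except $\psi$ is smooth at the horizon. We write $u_0$ and
$\psi_0$ for the corresponding functions with $W=0$. Then
$(\Delta\psi_0')'-2iN\psi_0'=(V+i\mu)\psi_0$, and, again up to constant phases,
\begin{align}
\psi_0&=(x/\delta)^{i\sigma}\,{}_2F_1(L+1+i\eta,\,-L+i\eta;\,1+i\sigma;\,-x/\delta)
&&(\delta>0)\;,\label{eq:psi0}\\
\psi_0&=x^{2i\mu}e^{-\xi}\,\xi^{L+1+i\mu}\,U(L+1+i\mu,\,2L+2,\,\xi)\;,\quad
\xi=2i\hat\omega/x &&(\delta=0)\;,\label{eq:psi0ext}
\end{align}
where $U$ is Tricomi's confluent hypergeometric function.

The size of these functions is measured by the envelope
\begin{equation}
E(x)=\Bigl(1+\frac x\epsilon\Bigr)^{{\rm Re}\,L}\,
\lambda\Bigl(\ln\Bigl(1+\frac x\epsilon\Bigr)\Bigr)\;,\qquad
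\lambda(t)=1+\min\Bigl\{t,\frac1{|2L+1|}\Bigr\}\;.
\end{equation}
We denote the values of $E$ and of its factor $\lambda$ at $x=1/p$ by $E_p$ and
$\lambda_p$. The factor $\lambda_p$ is bounded unless both $L\to-\frac12$ and
$p\epsilon\to0$. Appendix~\ref{app:radial} proves that, on any bounded range of
$x$,
\begin{equation}
|(x\partial_x)^j\psi_0|\le C_jE(x)\;,\qquad
|(x\partial_x)^j(\psi-\psi_0)|\le C_j\,xE(x)\;.
\label{eq:symbol}
\end{equation}
These bounds hold for all $x>0$ if $j=0$, and for $x\ge1/p$ if $j\ge1$. The
first one also holds as $x\to\infty$.

\section{HBAR up to extremality: Transition probabilities and detailed balance}
\label{sec:HBAR}

\subsection{Emission and absorption probabilities}

Define the transforms of the comparison mode,
\begin{equation}
Y_\pm=p\,\lim_{\varepsilon\downarrow0}\int_0^\infty dx\,\psi_0(x)\,
e^{-(\varepsilon\pm ip)x}\;.
\label{eq:Y}
\end{equation}
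Appendix~\ref{app:integrals} deduces from Eq.~(\ref{eq:symbol}) that {\it under
the conditions of Sec.~\ref{sec:range}, the exact amplitudes satisfy}
\begin{equation}
|I_\pm|=\frac{|\mathcal C_{\bs}|}{\nu}
\Bigl[\,|S(\theta_+)|\,|Y_\pm|+O(E_p/p)\Bigr]\;.
\label{eq:amplitudes}
\end{equation}
At leading order, the switching function has dropped out and the worldline
enters only through $k$ and $\theta_+$. It remains to evaluate $Y_\pm$.

For $\delta>0$, we use the Laplace transform [Ref.~\cite{DLMF}, Sec.~13.4]
\begin{equation}
\int_0^\infty dt\,e^{-Zt}\,t^{b-1}\,{}_2F_1(\alpha,\alpha';b;-t)
=\Gamma(b)\,Z^{\alpha-b}\,U(\alpha,\alpha-\alpha'+1,Z)\;,
\end{equation}
valid for ${\rm Re}\,Z>0$ and ${\rm Re}\,b>0$. With $\alpha=L+1+i\eta$,
$b=1+i\sigma$, and $Z\to\pm2i\gamma$, it gives
\begin{equation}
|Y_\pm|^2=|\Gamma(1+i\sigma)|^2\,e^{\pm\pi\sigma}\,
\bigl|Z^\alpha U(\alpha,2L+2,Z)\bigr|^2\;.
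\label{eq:YU}
\end{equation}
Now let $H(\eta,\gamma)$ solve the Coulomb equation
\begin{equation}
\frac{d^2H}{d\gamma^2}+\left[1-\frac{2\eta}{\gamma}-\frac{L(L+1)}{\gamma^2}\right]H=0\;,
\qquad H\sim e^{i(\gamma-\eta\ln2\gamma)}\quad(\gamma\to\infty)\;,
\label{eq:coulomb}
\end{equation}
and set $\M_L(\eta,\gamma)=|H(\eta,\gamma)|^2$. The equation has real
coefficients for both types of $L$. Up to a phase, $Z^\alpha U$ equals
$H(\eta,\gamma)$ at $Z=-2i\gamma$ and $H^*(-\eta,\gamma)$ at $Z=2i\gamma$
[Ref.~\cite{DLMF}, Sec.~33.2]. Therefore
\begin{equation}
|Y_-|^2=\frac{2\pi\sigma}{e^{2\pi\sigma}-1}\,\M_L(\eta,\gamma)\;,\qquad
|Y_+|^2=\frac{2\pi\sigma}{1-e^{-2\pi\sigma}}\,\M_L(-\eta,\gamma)\;.
\label{eq:Ycoulomb}
\end{equation}
The first factors are the Planck functions of Ref.~\cite{AziziII}. The second
factors belong to Coulomb problems of opposite charge. (That Fourier transforms
of Kerr radial functions obey real Schr\"odinger equations goes back to
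Whiting~\cite{Whiting}.)

For $\delta=0$, we insert into Eq.~(\ref{eq:psi0ext}) the Mellin-Barnes
representation
\begin{equation}
e^{-\xi}\xi^{L+1}U(L+1+i\mu,2L+2,\xi)=\int\frac{dt}{2\pi i}\,
\frac{\Gamma(t+L+1)\,\Gamma(t-L)}{\Gamma(t+1+i\mu)}\,\xi^{-t}\;,
\end{equation}
with the contour to the right of all poles and $\xi=b/x$, initially for $b>0$.
The Laplace integral over $x$ cancels the gamma function in the denominator and
leaves the Mellin-Barnes integral of a modified Bessel function:
\begin{equation}
\int_0^\infty dx\,\psi_0\,e^{-zx}
=2\,b^{1/2+i\mu}z^{-1/2-i\mu}K_{2L+1}\bigl(2\sqrt b\sqrt z\bigr)\;.
\end{equation}
Both sides are analytic for ${\rm Re}\,b>0$ and continuous up to
$b=2i\hat\omega$. Letting $z\to\pm ip$, and writing $X=\sqrt{8p|\hat\omega|}$, we
find
\begin{equation}
\begin{array}{lll}
\tilde\omega>0:\quad&|Y_+|^2=X^2|K_{2L+1}(iX)|^2\;,\quad
&|Y_-|^2=e^{-2\pi\mu}X^2K_{2L+1}(X)^2\;,\\[2pt]
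\tilde\omega<0:&|Y_+|^2=e^{2\pi\mu}X^2K_{2L+1}(X)^2\;,\quad
&|Y_-|^2=X^2|K_{2L+1}(iX)|^2\;.
\end{array}
\label{eq:Ybessel}
\end{equation}

\subsection{Detailed balance}

To form the ratio of the probabilities, we need the error in
Eq.~(\ref{eq:amplitudes}) to be small compared with the leading term.
Appendix~\ref{app:coulomb} shows that $|Y_\pm|\ge cE_p/\lambda_p^2$ in two cases:
for every real $L$, and for complex $L$ when $\delta>0$ and $|\sigma|\le D$.
This yields the main result. {\it In either case, if $|S(\theta_+)|\ge1/D$ and
$\lambda_p^2/p\le c$, then}
\begin{equation}
\B_{\bs}=\B_0+O\!\left(\frac{\lambda_p^2}{p}\right)\;,\qquad
\B_0=\begin{cases}
\displaystyle\frac{2\pi\tilde\omega}{\kappa}
-\ln\frac{\M_L(\eta,\gamma)}{\M_L(-\eta,\gamma)}&(\kappa>0)\;,\\[12pt]
\displaystyle4\pi M\omega+2\,{\rm sgn}(\tilde\omega)
\ln\left|\frac{K_{2L+1}(iX)}{K_{2L+1}(X)}\right|&(\kappa=0)\;.
\end{cases}
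\label{eq:balance}
\end{equation}
Some restriction on complex $L$ is unavoidable, because $K_{2i\varpi}(X)$ has
zeros. Equation~(\ref{eq:amplitudes}) holds without this restriction.

For $\kappa>0$, it is convenient to define a weight $w$ by
\begin{equation}
e^{4\pi\eta w}=\frac{\M_L(\eta,\gamma)}{\M_L(-\eta,\gamma)}\;,
\end{equation}
with continuity at $\eta=0$. By Eq.~(\ref{eq:eta}),
\begin{equation}
\B_0=2\pi\bigl[(1-w)\sigma_+-w\,\sigma_-\bigr]
=(1-2w)\,\frac{2\pi\tilde\omega}{\kappa}+2w\,(4\pi M\omega)\;.
\label{eq:B0w}
\end{equation}
So far this is only a parametrization. Its content lies in the properties of
$w$, which follow from the representation (Appendix~\ref{app:coulomb})
\begin{align}
\M_L(\eta,\gamma)&=2\gamma\int_0^\infty dz\,e^{-2\gamma z+2\eta\arctan z}\,q(z)\;,
\label{eq:laplace}\\
q(z)&=(1+z^2)^{-L-1}\sum_{n=0}^\infty
\frac{(L+1+i\eta)_n(L+1-i\eta)_n}{(n!)^2}\left(\frac{z^2}{1+z^2}\right)^{n}.
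\label{eq:q}
\end{align}
The function $q$ is even in $\eta$. Expanding the integrand at $z=0$ gives, for
bounded $\eta$ and either type of $L$,
\begin{equation}
w=\frac1{2\pi\gamma}+O(\gamma^{-2})\;,\qquad
\B_0=\frac{2\pi\tilde\omega}{\kappa}-\frac{2\eta}{\gamma}+O(\gamma^{-2})\;.
\label{eq:largegamma}
\end{equation}
At fixed $\kappa>0$, this proves the first relation of Eq.~(\ref{eq:known}) for
the exact modes. The term $-2\eta/\gamma$ agrees with the part of the correction
in Ref.~\cite{Uktamov} that grows like $1/\delta$.

\subsection{Real conformal weight: monotone crossover}

For real $L$, every term of Eq.~(\ref{eq:q}) is positive. We can then write
\begin{equation}
e^{4\pi\eta w}=\bigl\langle e^{4\eta\arctan z}\bigr\rangle\;,
\end{equation}
where the average uses the probability density proportional to
$e^{-2\gamma z-2\eta\arctan z}q(z)$. For $\eta=0$, this becomes
$w=\langle\arctan z\rangle/\pi$. Three consequences follow.

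First, $0<\arctan z<\pi/2$ implies $0<w<1/2$. Second, differentiation gives
$\partial_\gamma\langle f\rangle=-2\,{\rm Cov}(z,f)$. The covariance of $z$ and
$e^{4\eta\arctan z}$ has the sign of $\eta$, so $w$ is strictly decreasing in
$\gamma$. Third, $q(z)\ge{\rm const}\times z^{2L}$ at large $z$, by
Eq.~(\ref{eq:qlower}). Since $2L\ge-1$, the integral of $q$ diverges, and the
probability escapes to $z=\infty$ as $\gamma\to0$. In summary, {\it for real $L$
and fixed $\eta$,}
\begin{equation}
0<w<\tfrac12\;,\qquad \frac{\partial w}{\partial\gamma}<0\;,\qquad
\lim_{\gamma\to\infty}w=0\;,\qquad\lim_{\gamma\to0}w=\tfrac12\;.
\label{eq:w}
\end{equation}

Thus $\B_0$ moves monotonically from $2\pi\tilde\omega/\kappa$ to $4\pi M\omega$.
For fixed real $L$ and $\eta\ne0$, the Hawking value is approached if and only if
$\gamma\to\infty$. In particular, the condition $\nu\gg\tilde\omega$ is not
sufficient, and the limits $\nu\to\infty$ and $\kappa\to0$ do not commute.

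The bounds on $w$ also hold for a cloud of atoms with different worldlines,
each satisfying the conditions of Eq.~(\ref{eq:balance}). Its ratio
$R_{{\rm e},\bs}/R_{{\rm a},\bs}$ is the average of the individual ratios,
weighted by the absorption probabilities. Equation~(\ref{eq:B0w}) therefore
applies with the same error, and with a weight that lies between the extreme
values of $w$ in the cloud.

\subsection{Complex conformal weight: log-periodic behavior}

Let $L=-\frac12+i\varpi$. We insert in Eq.~(\ref{eq:YU}) the two leading terms
of $U$ at small argument,
\begin{equation}
Z^\alpha U=Z^{1/2+i\eta}\left[
\frac{\Gamma(-2i\varpi)\,Z^{i\varpi}}{\Gamma(\frac12+i\eta-i\varpi)}
+\frac{\Gamma(2i\varpi)\,Z^{-i\varpi}}{\Gamma(\frac12+i\eta+i\varpi)}+O(Z)\right].
\end{equation}
For $\gamma\to0$ at fixed $\eta$ and $\varpi$, this gives
\begin{equation}
\B_0=4\pi M\omega+2\ln\left|\frac{1+e^{\pi\varpi}\zeta}{e^{\pi\varpi}+\zeta}\right|
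+O(\gamma)\;,\qquad
\zeta=\frac{\Gamma(2i\varpi)\,\Gamma(\frac12+i\eta-i\varpi)}
{\Gamma(-2i\varpi)\,\Gamma(\frac12+i\eta+i\varpi)}\,(2\gamma)^{-2i\varpi}\;.
\label{eq:logperiodic}
\end{equation}
The leading term is periodic in $\ln\gamma$, with period $\pi/\varpi$, as
expected of the discrete scale invariance of a supercritical inverse-square
potential. Moreover,
$|\zeta|^2=\cosh\pi(\eta+\varpi)/\cosh\pi(\eta-\varpi)$, so that
$e^{-\pi\varpi}<|\zeta|<e^{\pi\varpi}$. By Jensen's formula, the second term of
Eq.~(\ref{eq:logperiodic}) averages to $\ln|\zeta|^2$ over a period. The mean
weight is thus
\begin{equation}
\bar w=\frac12-\frac1{4\pi\eta}\ln\frac{\cosh\pi(\eta+\varpi)}{\cosh\pi(\eta-\varpi)}\;.
\end{equation}
The logarithm vanishes at $\eta=0$, and its $\eta$ derivative lies between $0$
and $2\pi$. Hence $0<\bar w<1/2$, so the bounds in Eq.~(\ref{eq:w}) hold on
average.

Both types of mode occur. For a massless field at the superradiant bound of
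extremal Kerr, $L(L+1)=\Lambda-7m^2/4$, with
$l(l+1)-m^2/4\le\Lambda\le l(l+1)$. The weight is therefore real whenever
$l(l+1)\ge2m^2$, which includes $l=m=1$. It is complex for $l=m\ge2$.

\section{HBAR thermodynamics: Entropy flux and horizon areas}
\label{sec:thermo}

\subsection{Two-horizon area-entropy-flux relation}

Consider modes with $\B_{\bs}>0$, and let $\rho^{\rm SS}$ be their steady state.
We start from $\dot S_{\mathcal P}=-\sum_n\dot\rho\ln\rho$, assuming that the sums
converge, and split $\ln\rho=\ln\rho^{\rm SS}+\ln(\rho/\rho^{\rm SS})$. Summation
by parts in Eq.~(\ref{eq:master}) gives
\begin{equation}
\dot S_{\mathcal P}=\sum_{\bs}\B_{\bs}\,\frac{d\langle n_{\bs}\rangle}{dt}+\Pi\;,\qquad
\Pi=\sum_{\bs,n}\mathcal J_{\bs}(n)
\ln\frac{R_{{\rm e},\bs}\,\rho(n)}{R_{{\rm a},\bs}\,\rho(n+1_{\bs})}\ge0\;.
\label{eq:spohn}
\end{equation}
This is the standard entropy-production identity~\cite{Spohn}, applied to HBAR
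in Refs.~\cite{Uktamov,Pantig,Lobos}. The first term is linear in the departure
from the steady state. The term $\Pi$ is quadratic, and is the one neglected in
the near-steady treatment of Ref.~\cite{AziziII}.

Following Ref.~\cite{AziziII}, we attribute to each photon a loss of mass
$\omega$ and angular momentum $m$ by the black hole. The contribution of the
atoms is counted separately. At fixed charge, differentiation of $A_\pm$ gives
$\frac14\dot A_\pm=\pm(4\pi/\delta)[(r_\pm^2+a^2)\dot M-a\dot J]$. The area
fluxes due to mode $\bs$ are therefore
\begin{equation}
\frac14\,\dot A_{\pm,\bs}=\mp2\pi\sigma_\pm\,\frac{d\langle n_{\bs}\rangle}{dt}\;.
\end{equation}
Combining this with Eqs.~(\ref{eq:balance}), (\ref{eq:B0w}), and
(\ref{eq:spohn}), we obtain the {\it two-horizon area-entropy-flux relation}
\begin{equation}
\dot S_{\mathcal P}=-\frac14\sum_{\bs}
\Bigl[(1-w_{\bs})\,\dot A_{+,\bs}+w_{\bs}\,\dot A_{-,\bs}\Bigr]+\Pi
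+O\!\left(\sum_{\bs}\frac{\lambda_p^2}{p}
\left|\frac{d\langle n_{\bs}\rangle}{dt}\right|\right).
\label{eq:arealaw}
\end{equation}
It holds for the modes covered by Eq.~(\ref{eq:balance}), uniformly for all
$\kappa>0$.

For $\gamma\to\infty$ the inner horizon drops out, and the near-steady form of
Eq.~(\ref{eq:arealaw}) is the second relation of Eq.~(\ref{eq:known}). For
$\gamma\to0$ and real $L$, the two horizons enter equally:
\begin{equation}
\dot S_{\mathcal P}\simeq-\frac14\,\dot{\bar A}_{\mathcal P}+\Pi\;,\qquad
\bar A=\tfrac12(A_++A_-)=8\pi M^2-4\pi Q^2\;.
\label{eq:meanarea}
\end{equation}
The quantity $\bar A/4$ is the left-moving entropy of the conformal description
of rotating black holes~\cite{CL,CMS}. In that language, $\mu$ and $\eta$ are the
left- and right-moving parts of $\tilde\omega/\kappa$, and
$\B_0=2\pi[\mu+(1-2w)\eta]$. The atoms always register the left-moving part in
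full, while the right-moving part fades as $\gamma$ decreases. No signal from
the interior is involved: $r_-$ enters through the exterior function $\Delta$.

\subsection{Extremal black holes and the Frolov-Thorne temperature}

Unlike $A_+$ and $A_-$, the mean area $\bar A$ is smooth at extremality. For
$\kappa=0$ and real $L$, Eqs.~(\ref{eq:balance}) and (\ref{eq:spohn}) give
\begin{equation}
\dot S_{\mathcal P}=-\frac14\,\dot{\bar A}_{\mathcal P}
+\sum_{\bs}{\rm sgn}(\tilde\omega)\,\mathcal G_L(X)\,\frac{d\langle n_{\bs}\rangle}{dt}+\Pi\;,
\qquad
\mathcal G_L(X)=2\ln\left|\frac{K_{2L+1}(iX)}{K_{2L+1}(X)}\right|,
\label{eq:extremal}
\end{equation}
with the same error as in Eq.~(\ref{eq:arealaw}). The function $\mathcal G_L$ is
positive, by Eq.~(\ref{eq:nicholson}). The standard limits of $K_{2L+1}$ show that
$\mathcal G_L\to0$ as $X\to0$, and $\mathcal G_L=2X+O(1/X)$ as $X\to\infty$. In
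the latter range the exponent grows like $\sqrt{\nu|\tilde\omega|}$, so the
spectrum is not Planckian.

At the superradiant bound, $X\to0$ and $\omega\to m\Omega_H>0$. The exponent
becomes
\begin{equation}
\B_0\to\frac{m}{T_{\rm FT}}\;,\qquad T_{\rm FT}=\frac{M^2+a^2}{4\pi Ma}\;,
\end{equation}
which is the Frolov-Thorne temperature of the extremal Kerr-Newman black
hole~\cite{GHSS,HMNS}. For Kerr, $T_{\rm FT}=1/2\pi$, and the $l=m=1$ mode
reaches the occupation $(e^{2\pi}-1)^{-1}$. This value is independent of the gap
and of the worldline.

Photons at the bound satisfy $\dot M=\Omega_H\dot J$, so they move the black hole
along the extremal family. On this family, $\bar A$ equals the horizon area
$A=4\pi\sqrt{4J^2+Q^4}$. Near the steady state, Eq.~(\ref{eq:extremal}) then
reduces to $\dot S_{\mathcal P}=-\dot A_{\mathcal P}/4$. {\it For these modes, the
area-entropy-flux relation holds with coefficient $1/4$ at zero Hawking
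temperature.}

\subsection{Superradiant modes}

According to Eq.~(\ref{eq:known}), the steady-state occupation diverges at
$\tilde\omega=0$, and no steady state exists for $\tilde\omega<0$.
Equation~(\ref{eq:B0w}) changes this conclusion. For real $L$, the exponent at
$\tilde\omega=0$ is $\B_0=8\pi M\omega\,w>0$. More generally, $\B_0>0$ exactly when
\begin{equation}
\frac{\tilde\omega}{\kappa}>-\frac{2w}{1-2w}\,2M\omega\;.
\end{equation}
For a given superradiant mode, Eq.~(\ref{eq:w}) shows that there is a unique
$\gamma_c$ such that $\B_0>0$ for $\gamma<\gamma_c$ and $\B_0<0$ for
$\gamma>\gamma_c$. The atomic cloud thus brings the mode to a steady state in the
first regime and amplifies it in the second. These conclusions apply to the
exact rates whenever $|\B_0|$ exceeds the error in Eq.~(\ref{eq:balance}).

\section{Conclusions}
\label{sec:conclusions}

We have determined the HBAR transition probabilities for all Kerr-Newman black
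holes, with exact outgoing modes and an error that stays controlled as the
surface gravity vanishes. The parameter that decides whether the Hawking
temperature appears is $\gamma\propto\nu\kappa$. The known
HBAR-black-hole correspondence is the limit of large $\gamma$. For real
conformal weight, the opposite limit replaces the outer area by the mean area of
the two horizons. At extremality, this produces the Frolov-Thorne temperature
and an area relation with the Bekenstein-Hawking coefficient.

The scope of these results should be kept in mind. The master equation and the
attribution of area changes to photons are taken from
Refs.~\cite{AziziI,AziziII} and are not rederived. The estimates concern out
modes of bounded $l$ in the window~(\ref{eq:window}), and do not cover the
standing waves of a mirror cavity. The background is classical. This is
consistent with the crossover at $\kappa\sim1/(\nu M^2)$, which for $\nu\ll M$
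lies far above the scale $\kappa\sim1/M^3$ where the semiclassical description
fails~\cite{Preskill}. Fields with spin, and the approach to that quantum
regime, are natural next steps.

\appendix

\section{Uniform estimates for the radial functions}
\label{app:radial}

We prove Eq.~(\ref{eq:symbol}). The quantities $\mu$, $V$, $L$, and $\epsilon$
are bounded, and $|W|\le Cx$ on bounded ranges of $x$. Substituting
$R=e^{i\Theta}u$ in Eq.~(\ref{eq:exact}) gives
\begin{equation}
(\Delta u')'+2iNu'=(V-i\mu-W)\,u\;.
\label{eq:u}
\end{equation}
The condition $u\to1$ selects a unique solution, since a second solution
oscillates or diverges logarithmically as $x\to0$. We split the range at
$x_1=c_1\epsilon$, with $c_1$ a small constant.

{\it Inner region, $x\le x_1$.} The required solution is obtained from
\begin{equation}
u(x)=1+\int_0^xdy\,G(x,y)\,[V-i\mu-W(y)]\,u(y)\;,\qquad
G(x,y)=\int_y^x\frac{dy'}{\Delta(y')}\,e^{2i[\Theta(y)-\Theta(y')]}\;,
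\label{eq:volterra}
\end{equation}
as differentiation confirms. If $\delta\ge\epsilon/2$, then
$|G|\le\delta^{-1}\ln(x/y)$. Otherwise $|\hat\omega|\ge\epsilon/2$, and
$|N|\ge\epsilon/4$ provided $c_1\mu\le1/4$. In this case we write
$e^{-2i\Theta}/\Delta=(e^{-2i\Theta})'/(-2iN)$ and integrate by parts. Since
$1/N$ is monotone, $|G|\le4/\epsilon$. In both cases
\begin{equation}
\int_0^xdy\,|G(x,y)|\le4x/\epsilon\;.
\end{equation}
For small $c_1$, Eq.~(\ref{eq:volterra}) is therefore a contraction, and
$|u|,|u_0|\le2$. Subtracting the equations for $u$ and $u_0$ gives
$|u-u_0|\le Cx^2/\epsilon\le Cx$. The derivative is
\begin{equation}
u'(x)=\frac1{\Delta(x)}\int_0^xdy\,e^{2i[\Theta(y)-\Theta(x)]}\,[V-i\mu-W(y)]\,u(y)\;.
\end{equation}
Since $\Delta\ge x^2$, it follows that $|xu'|,|xu_0'|\le C$ and
$|x(u-u_0)'|\le Cx$. In this region $E$ is comparable to $1$.

{\it Outer region, $x\ge x_1$.} With $t=\ln(x/x_1)$, Eq.~(\ref{eq:u}) becomes
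\begin{equation}
u_{tt}+\frac{(1+2i\mu)x+2i\hat\omega}{x+\delta}\,u_t
=\frac{x}{x+\delta}\,(V-i\mu-W)\,u\;.
\label{eq:ut}
\end{equation}
For $\bm y=(u,u_t)$, this is a system
$\bm y_t=(\mathsf A+\mathsf P_0+\mathsf P_W)\bm y$. The constant matrix $\mathsf A$
has eigenvalues $L-i\mu$ and $-L-1-i\mu$. The perturbations obey
$\|\mathsf P_0\|\le Ce^{-t}$ and $\|\mathsf P_W\|\le Cx$, and only $\mathsf P_W$
contains $W$. Exponentiation of the $2\times2$ matrix gives
\begin{equation}
\|e^{t\mathsf A}\|\le C\,e^{t\,{\rm Re}\,L}\lambda(t)\;,
\end{equation}
and the right-hand side is comparable to $E(x)$. Also,
$\lambda(t-s)\lambda(s)/\lambda(t)\le1+\min\{s,t-s\}$. By variation of constants,
$n(t)=\|\bm y\|/[e^{t\,{\rm Re}\,L}\lambda(t)]$ satisfies
\begin{equation}
n(t)\le C+C\int_0^tds\,\bigl[(1+s)e^{-s}+(1+t_*-s)\,x(s)\bigr]\,n(s)\;,
\end{equation}
where $t_*$ corresponds to the upper end of the range of $x$. The integral of
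the bracket over $[0,t_*]$ is bounded independently of $\epsilon$, because
$x(s)=x(t_*)e^{s-t_*}$. Gronwall's inequality gives $n\le C$. For $u_0$ the second
term in the bracket is absent, so the bound holds for all $x$.

The difference $\bm y-\bm y_0$ solves the comparison system with source
$\mathsf P_W\bm y$ and initial value $O(x_1)$. Its normalized size $d(t)$ obeys
\begin{equation}
d(t)\le Cx_1+C\int_0^tds\,(1+t-s)\,x(s)+C\int_0^tds\,(1+s)e^{-s}d(s)\;.
\end{equation}
The first two terms are at most $Cx(t)$, which is increasing in $t$. Gronwall's
inequality then gives $d(t)\le Cx(t)$.

{\it Higher derivatives.} For $x\ge1/p$, Eq.~(\ref{eq:window}) implies
$|\hat\omega|\le D(x+\delta)$. The coefficients of Eq.~(\ref{eq:ut}) then have
bounded $t$ derivatives of every order, in both regions. The same is true of
$\Theta_t=N/(x+\delta)$, while all $t$ derivatives of $W$ are $O(x)$.
Differentiating Eq.~(\ref{eq:ut}), and the equation for $u-u_0$, extends the
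bounds to all orders. Multiplication by $e^{2i\Theta}$ gives
Eq.~(\ref{eq:symbol}).

\section{Uniform estimates for the transition integrals}
\label{app:integrals}

We prove Eq.~(\ref{eq:amplitudes}). From ${\rm Re}\,L\ge-\frac12$ and
$\lambda(t)\le\lambda(t+s)\le e^s\lambda(t)$, the envelope satisfies
\begin{equation}
E(x)\le(px)^{-1/2}E_p\quad(x\le1/p)\;,\qquad
E(x)\le(px)^{|L|+1}E_p\quad(x\ge1/p)\;.
\label{eq:envelope}
\end{equation}
Say that a function $f$ of bounded support has order $n\ge0$ if $|f|\le Cx^nE$
for all $x>0$, and $|(x\partial_x)^jf|\le C_jx^nE$ for $x\ge1/p$. If $s(x)$ has
bounded derivatives and $s'\ge c$, then
\begin{equation}
\left|\int_0^\infty dx\,f(x)\,e^{\mp i\nu s(x)}\right|\le C\,p^{-n-1}E_p\;.
\label{eq:osc}
\end{equation}
To see this, split $f$ with a smooth function of $px$ into parts supported in
$x\le2/p$ and $x\ge1/p$. The first part is bounded by direct integration of
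Eq.~(\ref{eq:envelope}). In the second, each integration by parts gains a factor
$C/(px)$. After $j>n+|L|+2$ steps, this part is at most
$CE_p\int_{1/p}^\infty dx\,x^n(px)^{|L|+1-j}\le Cp^{-n-1}E_p$.

We now reduce Eq.~(\ref{eq:I}) in four steps, each with an error
$O(|\mathcal C_{\bs}|E_p/p^2)$.

First, we restrict the integral with a smooth cutoff to a short final segment
of the worldline. On that segment $\tau=-s(x)$, with $k/2\le s'\le2k$. On the
rest of the worldline $x\ge c$, and the mode and its derivatives are
$O(|\mathcal C_{\bs}|E(1))$. Repeated integration by parts in $\tau$, together with
Eq.~(\ref{eq:envelope}), bounds that contribution. By Eq.~(\ref{eq:mode}), what
remains is
\begin{equation}
\mathcal C_{\bs}\int_0^\infty dx\,b(x)\,\psi(x)\,e^{\mp i\nu s(x)}\;,\qquad
|b(0)|=k\,|S(\theta_+)|\;.
\end{equation}
The function $b$ has bounded support and bounded derivatives. Here we use that
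spheroidal harmonics with bounded $l$ and $\omega$ are uniformly smooth on the
sphere.

Second, we replace $b\psi$ by $b(0)\chi_0\psi_0$, where $\chi_0$ is a smooth cutoff
supported on the same segment and equal to $1$ near $x=0$. By
Eq.~(\ref{eq:symbol}) the difference has order $1$, so Eq.~(\ref{eq:osc})
applies with $n=1$.

Third, we straighten the phase by using $s_\vartheta=kx+\vartheta(s-kx)$, with
$0\le\vartheta\le1$. The $\vartheta$ derivative of the integral contains
$\nu(s-kx)\chi_0\psi_0$, which is $\nu$ times a function of order $2$. Its
contribution is $O(\nu p^{-3}E_p)=O(p^{-2}E_p)$.

Fourth, we remove $\chi_0$. The integral of
$(1-\chi_0)\psi_0\,e^{-(\varepsilon\pm ip)x}$ is $O(p^{-j}E(1))$ for every large
$j$, uniformly in $\varepsilon$. This follows by integration by parts and the
first bound in Eq.~(\ref{eq:symbol}).

The result is $I_\pm=\mathcal C_{\bs}[b(0)Y_\pm/p+O(E_p/p^2)]$. Since $p=k\nu$,
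this is Eq.~(\ref{eq:amplitudes}).

\section{Coulomb modulus: Integral representation and lower bounds}
\label{app:coulomb}

{\it Integral representation.} Formulas of the type~(\ref{eq:laplace}) are
classical in the theory of Coulomb functions~\cite{HullBreit}. We derive it
here because $L$ need not be an integer or even real. Let $\mathcal Q$ be the
bracket in Eq.~(\ref{eq:coulomb}). The functions $H^2$, $(H^*)^2$, and $|H|^2$
span the solutions of $\M'''+4\mathcal Q\M'+2\mathcal Q'\M=0$. The first two
oscillate with unit modulus as $\gamma\to\infty$. Hence $|H|^2$ is the only
solution that tends to $1$.

For $h=\M/\gamma$, this third-order equation reads
\begin{equation}
\gamma^2(h'''+4h')+\gamma(3h''-8\eta h'+4h)-4L(L+1)h'-4\eta h=0\;.
\end{equation}
Insert $h=2\int_0^\infty dz\,e^{-2\gamma z}f(z)$ and integrate by parts. The
boundary terms at $z=0$ cancel, and the equation holds if
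\begin{equation}
[z(1+z^2)f']'-4\eta zf'-[2\eta+4L(L+1)z]f=0\;.
\end{equation}
With $f=e^{2\eta\arctan z}q$, this becomes
\begin{equation}
[z(1+z^2)q']'=4z\left[L(L+1)+\frac{\eta^2}{1+z^2}\right]q\;.
\end{equation}
The substitutions $t=z^2/(1+z^2)$ and $q=(1-t)^{L+1}F$ yield the hypergeometric
equation with parameters $(L+1+i\eta,\,L+1-i\eta;\,1)$. Its regular solution is
Eq.~(\ref{eq:q}). This function grows at most polynomially in $z$, and $q(0)=1$.
Thus $\gamma h\to1$ as $\gamma\to\infty$, which proves Eq.~(\ref{eq:laplace}).

{\it Real $L$, $\delta>0$.} We show that $|Y_\pm|\ge cE_p/\lambda_p$. For
$n\ge1+\eta^2$, the product formula for the gamma function gives
\begin{equation}
\frac{|\Gamma(n+L+1+i\eta)|^2}{\Gamma(n+L+1)^2}
=\prod_{j\ge0}\left[1+\frac{\eta^2}{(n+L+1+j)^2}\right]^{-1}
\ge e^{-\eta^2/n}\ge e^{-1}\;.
\end{equation}
The corresponding coefficients of the series~(\ref{eq:q}) are therefore at least
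$c\,n^{2L}/|\Gamma(L+1+i\eta)|^2$. Keeping the terms with $z^2\le n\le3z^2$, for
which $t^n\ge e^{-3}$, we obtain
\begin{equation}
q(z)\ge\frac{c\,z^{2L}}{|\Gamma(L+1+i\eta)|^2}\qquad(z^2\ge1+\eta^2)\;.
\label{eq:qlower}
\end{equation}
Next, Eqs.~(\ref{eq:Ycoulomb}) and (\ref{eq:laplace}) combine into
\begin{equation}
|Y_\pm|^2=|\Gamma(1+i\sigma)|^2\,e^{\pm\pi\mu}\,2\gamma\int_0^\infty dz\,
e^{-2\gamma z\pm2\eta\,{\rm arccot}\,z}\,q(z)\;,
\label{eq:Yint}
\end{equation}
and we note that $p\epsilon=\gamma(2+|\sigma|)$.

If $\gamma\ge1$, Eq.~(\ref{eq:window}) gives $|\sigma|\le3D$. We use
$q\ge(1+z^2)^{-L-1}$ on $z\le1/\gamma$ to get $|Y_\pm|\ge c$. This suffices,
because $p\epsilon\ge2$.

If $\gamma<1$, Eq.~(\ref{eq:window}) gives $p\epsilon\le C$, so that
$\sqrt{1+\eta^2}\le C/\gamma$. On $C/\gamma\le z\le2C/\gamma$, the exponential in
Eq.~(\ref{eq:Yint}) is bounded below and Eq.~(\ref{eq:qlower}) applies. By
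Stirling's formula and the boundedness of $\sigma-\eta$,
\begin{equation}
|Y_\pm|^2\ge c\,\gamma^{-2L}\left|\frac{\Gamma(1+i\sigma)}{\Gamma(L+1+i\eta)}\right|^2
\ge c\,[\gamma(2+|\sigma|)]^{-2L}=c\,(p\epsilon)^{-2L}\;.
\end{equation}
Since $p\epsilon\le C$, the last expression is comparable to $(E_p/\lambda_p)^2$.

{\it Real $L$, $\delta=0$.} Here $X^2=8p\epsilon\le8D$. For $\beta=2L+1\ge0$, the
function $X^\beta K_\beta(X)$ is positive and decreasing. Hence
$X^2K_\beta(X)^2\ge cX^{-4L}$, which is again comparable to $(E_p/\lambda_p)^2$.
The other amplitude is controlled by Nicholson's formulas
[Ref.~\cite{DLMF}, Secs.~10.9 and 10.32],
\begin{equation}
\begin{aligned}
|K_\beta(iX)|^2&=2\int_0^\infty dt\,K_0(2X\sinh t)\cosh2\beta t\\
&>2\int_0^\infty dt\,K_0(2X\cosh t)\cosh2\beta t=K_\beta(X)^2\;.
\end{aligned}
\label{eq:nicholson}
\end{equation}

{\it Complex $L$, $|\sigma|\le D$.} The Planck factors in
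Eq.~(\ref{eq:Ycoulomb}) are now bounded below. The Wronskian of
Eq.~(\ref{eq:coulomb}) is ${\rm Im}(H^*H')=1$, so $|H|\ge1/|H'|$. For
$\gamma\ge1$, $H$ and $H'$ are bounded uniformly in $\eta$ and $L$, which gives
$|H|\ge c$. For $\gamma\le1$, we use $t=\ln(1/\gamma)$. Equation~(\ref{eq:coulomb})
is then a constant-coefficient equation with a perturbation $O(e^{-t})$, and both
exponents have real part $-\frac12$. The Gronwall argument of
Appendix~\ref{app:radial} gives $\gamma|H'|\le C\gamma^{1/2}\lambda(t)$. Altogether,
$|H|\ge c\min\{1,\gamma\}^{1/2}/\lambda_p$. Since $E_p$ is comparable to
$\min\{1,\gamma\}^{1/2}\lambda_p$, we conclude that $|Y_\pm|\ge cE_p/\lambda_p^2$.

\end{document}
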